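# A short proof of the Gao–Xin theorem on Prandtl layers in a convergent channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Xin proved that Prandtl's theory describes steady Navier–Stokes inflow in an infinite convergent channel whose walls have decreasing curvature. We give a short, self-contained proof of their full theorem. It uses one boundary-layer corrector instead of twelve, and needs no convergence rates at the two ends of the channel. The Jeffery–Hamel flows at the ends are obtained afterwards by compactness.

## 1. Introduction

### The theorem

Let $\Gamma^+$ be the curve $\Gamma(s)=\int_0^s e^{i\vartheta}$, $s\ge0$, and let $\Gamma^-$ be its mirror image in the real axis. Let $\Omega$ be the region between them that contains the positive real axis. We assume that $\vartheta\in C^\infty[0,\infty)$ and
$$
0<\alpha:=\vartheta(0)\le\beta:=\vartheta(\infty)\le\tfrac\pi2,\qquad \vartheta''\le0,\qquad \lim_{s\to\infty}s^k\vartheta^{(k)}(s)=0\quad(k\ge1).
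$$
These are the hypotheses of [GX], except that [GX] asks for fast decay. Being concave and bounded, $\vartheta$ is nondecreasing.

By the Riemann–Carathéodory theorem there is a conformal map $Z\mapsto\zeta=\xi+i\psi$ of $\Omega$ onto $S=\mathbb R\times(-1,1)$ sending $0$ to $-\infty$ and $\infty$ to $+\infty$. It is unique up to a translation in $\xi$, and $\psi$ is the bounded harmonic function equal to $\pm1$ on $\Gamma^\pm$. Put $J=|d\zeta/dZ|^2$, which is even in $\psi$.

In these coordinates, the steady Navier–Stokes problem with viscosity $\varepsilon$, no-slip walls and flux $-Q<0$ is
$$
\begin{gathered}
\Phi_\psi\,\partial_\xi(J\Delta\Phi)-\Phi_\xi\,\partial_\psi(J\Delta\Phi)+\varepsilon\Delta(J\Delta\Phi)=0,\\
\Phi=\pm Q/2,\quad\Phi_\psi=0\quad\text{on }\psi=\pm1.
\end{gathered}\tag{1.1}
$$
The Prandtl problem, for $\xi\in\mathbb R$ and $Y>0$, is
$$
\begin{gathered}
u_p\partial_\xi u_p+v_p\partial_Yu_p-\partial_Y^2u_p+\frac{J_\xi}{2J}(\xi,-1)\Big(u_p^2-\frac14\Big)=0,\qquad \partial_\xi u_p+\partial_Yv_p=0,\\
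u_p=v_p=0\ \text{ at }Y=0,\qquad u_p\to-\tfrac12\ \text{ as }Y\to\infty.
\end{gathered}\tag{1.2}
$$
The Jeffery–Hamel problem in a wedge of half-angle $\theta$ is
$$
2AA'+\varepsilon(A'''+4A')=0,\qquad A(\pm\theta)=0,\qquad \int_{-\theta}^{\theta}A=-Q. \tag{1.3}
$$

**Theorem** ([GX, Theorem 1.1]). *Problem (1.2) has exactly one classical solution with $u_p$ bounded and negative for $Y>0$. There are $\delta_0,C>0$, depending only on $\Gamma^+$, such that the following holds for $0<\varepsilon\le\delta_0Q$.*

*(a) Problem (1.1) has a smooth solution such that, on $S$, $|\Phi_\xi|\le C\sqrt{\varepsilon Q}$ and*
$$
\Big|-\Phi_\psi-Q\Big[u_p\Big(\xi,\sqrt{\tfrac Q\varepsilon}(1+\psi)\Big)+u_p\Big(\xi,\sqrt{\tfrac Q\varepsilon}(1-\psi)\Big)+\frac12\Big]\Big|\le C\sqrt{\varepsilon Q}.
$$

*(b) For $\theta=\alpha$ and $\theta=\beta$, problem (1.3) has a unique non-positive solution, denoted $A^0$ and $A^\infty$ respectively. Uniformly in $\psi$,*
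$$
\lim_{\xi\to-\infty}(-\Phi_\psi,\Phi_\xi)=(\alpha A^0(\alpha\psi),0),\qquad \lim_{\xi\to+\infty}(-\Phi_\psi,\Phi_\xi)=(\beta A^\infty(\beta\psi),0).
$$

### Previous work

Steady Prandtl expansions along a flat no-slip wall were justified by Guo–Iyer [GI], Gérard-Varet–Maekawa [GM], Gao–Zhang [GZ] and Iyer–Masmoudi [IM]. A recent result with wall suction is [MW].

For the theorem above, the only proof we know is that of Gao and Xin. It has the following parts:

- twelve orders of Euler and boundary-layer correctors;
- a weighted energy theory for the linearized Prandtl equation;
- exponential convergence of every profile as $\xi\to\pm\infty$;
- a separate expansion, stability estimate and fixed point argument for (1.3), whose solutions are glued into the approximation to make its error square integrable;
- a linear stability estimate and a contraction in $H^4$.

We keep three ideas from [GX]. They are the conformal coordinates, the use of Hopf's lemma to show that the pressure is favourable, and the weighted quotient multiplier in the stability estimate. The quotient comes from [GZ]; related unknowns appear in [GI, IM]. Studying the Prandtl equation by maximum principles in von Mises variables is Oleinik's method [OS], which Wang–Zhang [WZ] extended to higher regularity. We use no result of these papers.

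### What is new

Let $h=\sqrt{2\varepsilon/Q}$. There are three simplifications.

1. **One corrector suffices.** We invert the linearized operator from $H^{-1}$ to $H^3$. The contraction then needs an error $o(h^{9/4})$, and one corrector gives $O(h^{5/2})$.
2. **The ends play no part in the construction.** We work in uniformly local norms, a standard device on unbounded domains, so the error need not decay. Part (b), including existence for (1.3), follows from compactness and uniqueness.
3. **One barrier handles the boundary layer.** It bounds all tangential derivatives of the Prandtl solution and also produces the corrector. No energy estimate for the linearized Prandtl equation is needed to build the approximation. The identity (2.5) that yields the corrector also gives the main cancellation in the stability estimate.

### Standard tools

Besides Schauder estimates and Hopf's lemma for harmonic functions, and the Sobolev and interpolation inequalities, we use the following textbook facts. Here $\|\cdot\|$ is the $L^2(S)$ norm, $\|\cdot\|_{-1}$ is the $H^{-1}(S)$ norm, and $d$ is the distance to $\partial S$.

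**(T1)** Consider $w_x=\nu w_{zz}-k(x,z)w+F(x,z)$ with smooth coefficients, where $\nu=\nu(w)$ or $\nu=\nu(x,z)$ lies between positive constants. The Dirichlet problem on a rectangle with smooth data has a continuous solution, smooth away from the initial corners. All derivatives of a solution are bounded locally in terms of its supremum, in the interior and up to a lateral side carrying constant data. In the linear case the bound is linear in that supremum and in the norms of $F$. See [LSU, Chapters IV–V].

**(T2)** The operator $\Delta^2:H^3\cap H^2_0(S)\to H^{-1}(S)$ is an isomorphism, and the usual higher regularity holds up to the boundary. This is the Lax–Milgram theorem together with local elliptic regularity [LM, Chapter 2].

**(T3)** Hardy's inequality: $\|G/d\|\le2\|\partial_\psi G\|$ for $G\in H^1_0(S)$. By duality, $\|F\|_{-1}\le C\|dF\|$.

The constants $c,C>0$ never depend on $h$, and $h$ is always assumed small.

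## 2. Preliminaries

Put
$$
x=-\xi,\qquad y=\psi,\qquad \Phi=\tfrac Q2\phi,\qquad \ell=\log J,\qquad a=\tfrac12\ell_x,\qquad a_0(x)=a(x,\pm1).
$$
The functions $\ell$ and $a$ are harmonic. After division by $J$, problem (1.1) becomes
$$
\mathcal N(\phi):=\mathcal B(\phi,\phi)-h^2\big(\Delta+2\nabla\ell\cdot\nabla+|\nabla\ell|^2\big)\Delta\phi=0, \tag{2.1}
$$
with $\phi=\pm1$ and $\phi_y=0$ on $y=\pm1$. Here
$$
\mathcal B(\phi,\tilde\phi)=(\operatorname{div}+\nabla\ell\,\cdot\,)\big[(\phi_y,-\phi_x)\,\Delta\tilde\phi\big]. \tag{2.2}
$$
Write $u_p(\xi,Y)=-\frac12u(-\xi,Y/\sqrt2)$ and $(u,v)=(f_\eta,-f_x)$. Then (1.2) becomes
$$
\begin{gathered}
P(f):=uu_x+vu_\eta-u_{\eta\eta}-a_0(1-u^2)=0,\\
f=f_\eta=0\ \text{ at }\eta=0,\qquad f_\eta\to1\ \text{ as }\eta\to\infty.
\end{gathered}\tag{2.3}
$$

**Lemma 1.** *The field $\nabla\ell$ and all its derivatives are bounded on $\bar S$. It tends to $(2\alpha,0)$ as $x\to+\infty$ and to $(2\beta,0)$ as $x\to-\infty$. Moreover $\mu:=\inf_Sa>0$.*

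*Proof.* Write $\Gamma(s)=s\,m(s)$ with $m(s)=\int_0^1e^{i\vartheta(st)}dt$. By dominated convergence, $m\to e^{i\alpha}$ as $s\to0$ and $m\to e^{i\beta}$ as $s\to\infty$. In both limits $(s\partial_s)^km\to0$ for $k\ge1$. Hence, in the variable $\tau=\log Z$, the far translates of the domain converge smoothly to the strip $|\operatorname{Im}\tau|<\theta$, with $\theta=\alpha$ or $\beta$.

By Schauder estimates and uniqueness for the bounded Dirichlet problem in a strip, the translates of $\psi$ converge to $\operatorname{Im}\tau/\theta$ with all derivatives, up to the boundary. Also $d\zeta/d\tau\neq0$ on the boundary, by Hopf's lemma. So $\tau'=d\tau/d\zeta$ is smooth and nonzero on $\bar S$. At the ends it tends to $\theta$, and its derivatives tend to $0$. The first two claims follow because
$$
\nabla\ell=2(\operatorname{Re}\mathcal H,\operatorname{Im}\mathcal H),\qquad \mathcal H:=Z''/Z'=\tau'+\tau''/\tau'.
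$$

On $\psi=1$ we have $Z'=s_\xi e^{i\vartheta(s)}$, so $s_{\xi\xi}=as_\xi$ and $\operatorname{Im}\mathcal H=\vartheta's_\xi$. The Cauchy–Riemann equations give
$$
a_\psi=-\partial_\xi\operatorname{Im}\mathcal H=-\vartheta''s_\xi^2-\vartheta's_\xi\,a .
$$
Suppose that $\inf a\le0$. Since $a$ has positive limits at the ends, it is nonconstant and attains its infimum on the boundary, by symmetry on $\psi=1$. At that point Hopf's lemma gives $a_\psi<0$, while the last formula gives $a_\psi\ge0$. This is a contradiction. ∎

**Two identities.** For a divergence-free field $(U,V)$, let $D=U\partial_x+V\partial_y$. Define the linearized Prandtl operator
$$
M\Pi=D\Pi_y+U_x\Pi_y-U_y\Pi_x+2aU\Pi_y-h^2\Pi_{yyy}.
$$
The product rule gives, with $q=G_y$,
$$
\partial_yM\Pi=D\Pi_{yy}+U_{xy}\Pi_y-U_{yy}\Pi_x+2(aU\Pi_y)_y-h^2\Pi_{yyyy}, \tag{2.4}
$$
$$
M(UG)=G\,MU+UDq+(2DU+2aU^2-3h^2U_{yy})\,q-h^2(Uq_{yy}+3U_yq_y). \tag{2.5}
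$$
The linearization $P'(f)$ is the case $(h,y,a,U,V)=(1,\eta,a_0,u,v)$. In that case $Mu=\partial_\eta P(f)$, so the term $G\,MU$ vanishes when $f$ solves (2.3).

## 3. The Prandtl equation and its linearization

Let $\mathcal E$ be the class of smooth functions $F$ on $\mathbb R\times[0,\infty)$ with the following property. For some $\kappa>0$, the function $F$ and each of its derivatives are $O(e^{-\kappa\eta})$, uniformly in $x$.

**Proposition 2.** *(i) Problem (2.3) has exactly one classical solution with $u$ bounded and positive for $\eta>0$. It satisfies*
$$
1-u\in\mathcal E,\qquad c\min(\eta,1)\le u\le1,\qquad u_{\eta\eta}\le0 .
$$
*(ii) For every $F\in\mathcal E$ there is $q\in\mathcal E$ such that $P'(f)\big(u\int_0^\eta q\big)=F$.*

*Proof.* We use the von Mises variables $(x,z)$, where $z=f(x,\eta)$, and the unknown $w=u^2$. In these variables $\partial_\eta=u\partial_z$ and $D=u\partial_x$. In particular $2u_{\eta\eta}=uw_{zz}$, and (2.3) reads
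$$
w_x-\sqrt w\,w_{zz}+2a_0w=2a_0,\qquad w(x,0)=0,\quad w(x,\infty)=1. \tag{3.1}
$$

**Step 0. A barrier.** Let $\Sigma=\mathbb R\times[z_0,\infty)$ with $z_0\ge0$. Let $\mathcal M=\partial_x-\nu\partial_z^2+k$, with $\nu\ge0$ bounded and $k\ge2\mu$.

The maximum principle holds on $\Sigma$: if $r$ is bounded and continuous, $\mathcal Mr\le0$ in the interior, and $r\le0$ on $z=z_0$, then $r\le0$. Indeed, $\mathcal M(K+x^2+z^2)>0$ for large $K$. So $r-\delta(K+x^2+z^2)$ has no positive maximum for any $\delta>0$.

For $0\le\kappa\le\sqrt\mu$ put
$$
\underline w=1-e^{-\sqrt\mu z},\qquad B(z)=\int_0^ze^{-\sqrt s}\,ds\asymp\min(z,1),\qquad \sigma=e^{-\kappa z}B .
$$
Suppose that $\sqrt{\underline w}\le\nu\le1$. Since $B'>0$ and $B''=-e^{-\sqrt z}/(2\sqrt z)$,
$$
\mathcal M\sigma\ge(\nu|B''|+\mu B)\,e^{-\kappa z}\ge c\,e^{-\kappa z}. \tag{3.2}
$$
Hence, for bounded $r$ vanishing on $z=z_0$,
$$
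|\mathcal Mr|\le Ne^{-\kappa z}\quad\Longrightarrow\quad|r|\le CN\sigma, \tag{3.3}
$$
with $C$ independent of $z_0$. The same holds on rectangles if $r$ vanishes on the parabolic boundary.

**Step 1. A nondegenerate problem.** Fix $z_0\in(0,1)$. Choose a smooth function $\nu(w)\le2$, bounded away from zero, that equals $\sqrt w$ on $[\underline w(z_0),1]$. By (T1), solve
$$
w_x-\nu(w)w_{zz}+2a_0w=2a_0\quad\text{on }(-n,n)\times(z_0,n),
$$
with data $\underline w$ on the parabolic boundary.

For $\mathcal M=\partial_x-\nu(w)\partial_z^2+2a_0$ we have $\mathcal M\underline w\le2a_0=\mathcal Mw=\mathcal M1$. Thus $\underline w\le w\le1$, and so $\nu(w)=\sqrt w$. Then (3.2) with $\kappa=0$ gives $w\le CB$.

Letting $n\to\infty$ along a subsequence, we obtain a solution on $\Sigma$ that is constant on $z=z_0$ and satisfies
$$
1-e^{-\sqrt\mu z}\le w\le\min(1,Cz). \tag{3.4}
$$
Since $\mathcal M(1-w)=0$, (T1) shows that all derivatives of $1-w$ are $O(e^{-\sqrt\mu z})$ on $\Sigma$. On $z\ge\delta$, the constants are independent of $z_0\le\delta/2$. We write $u=\sqrt w$.

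**Step 2. Concavity.** The function $p=uw_{zz}=w_x-2a_0(1-w)$ is negative on $z=z_0$, and $\partial_xw_{zz}=p_{zz}-2a_0w_{zz}$. So the bounded Lipschitz function $I(x)=\int_{z_0}^\infty(w_{zz})_+\,dz$ satisfies, almost everywhere,
$$
I'=\int_{\{p>0\}}p_{zz}\,dz-2a_0I\le-2\mu I .
$$
Here we used that $p_z(z_2)\le0\le p_z(z_1)$ for each component $(z_1,z_2)$ of $\{p(x,\cdot)>0\}$. A bounded nonnegative function on $\mathbb R$ with $I'\le-2\mu I$ vanishes. Thus $w_{zz}\le0$.

**Step 3. Derivatives in $x$.** From now on $\mathcal M$ denotes the linearization of (3.1):
$$
\mathcal M=\partial_x-u\partial_z^2+k,\qquad k=2a_0-\frac{w_{zz}}{2u}=a_0+\frac{a_0}{w}-\lambda,\qquad\lambda:=\frac{u_x}u=\frac{w_x}{2w}.
$$
By concavity $k\ge2\mu$, so Step 0 applies. Take $\kappa=\sqrt\mu$. The function $r=w_x$ vanishes on $z=z_0$ and solves $\mathcal Mr=F$ with $F=2a_0'(1-w)$. We claim that, for every $n\ge0$,
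$$
|\partial_x^nr|\le C_n\sigma\quad\text{uniformly as }z_0\to0. \tag{3.5}
$$

For $n=0$ this is (3.3). Assume it for all orders below $n$. Since $\sigma\le Cwe^{-\kappa z}$, we then have
$$
|\partial_x^jF|\le Ce^{-\kappa z}\ \ (j\le n),\qquad|\partial_x^j\lambda|\le C\ \ (j<n),\qquad\sigma|\partial_x^n\lambda|\le C(\sigma+|\partial_x^nr|).
$$
Divide $\mathcal Mr=F$ by $u$ and differentiate $n$ times in $x$. This gives
$$
\mathcal M\partial_x^nr=u\,\partial_x^n(F/u)-\sum_{j=1}^n\binom nj\Big[u\,\partial_x^j(1/u)\,\partial_x^{n+1-j}r+u\,\partial_x^j(k/u)\,\partial_x^{n-j}r\Big].
$$
The factor $u\,\partial_x^j(1/u)$ is a polynomial in $\lambda,\dots,\partial_x^{j-1}\lambda$, so it is bounded. Likewise $u\,\partial_x^j(k/u)=O(1/w)-\partial_x^j\lambda$. Therefore
$$
|\mathcal M\partial_x^nr|\le C\big(e^{-\kappa z}+|\partial_x^nr|\big).
$$

Let $N=\sup_\Sigma|\partial_x^nr|/\sigma$, which is finite because $z_0>0$. Use $B\le\delta$ for $z\le\delta$, and the interior bounds of Step 1 for $z\ge\delta$. We get $|\partial_x^nr|\le(\delta N+C_\delta)e^{-\kappa z}$. By (3.3),
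$$
N\le C(1+\delta N+C_\delta).
$$
Choosing $\delta=1/(2C)$ proves (3.5).

Let $z_0\to0$ along a subsequence. We obtain a solution $w$ of (3.1) that is smooth for $z>0$, concave in $z$, and satisfies (3.4) and (3.5).

**Step 4. Smoothness at the wall.** Put $t=\sqrt z$. Let $\mathcal C_j$ be the class of functions on $0<t\le1$ whose derivatives $\partial_x^n\partial_t^i$ are bounded for all $n$ and all $i\le j$. If $\varphi(x,0)=0$ and all derivatives of $\varphi$ are bounded on $z=1$, then
$$
t\varphi_{zz}\in\mathcal C_j\quad\Longrightarrow\quad\varphi/z\in\mathcal C_{j+1}. \tag{3.6}
$$
This holds because $\partial_t(\varphi_z)=2t\varphi_{zz}$ and $\varphi/z=2\int_0^1\varphi_z\big(x,(st)^2\big)\,s\,ds$.

By (3.4) and (3.5), $W=w/z$ lies in $\mathcal C_0$ and $W\ge c$ for $z\le1$. Equation (3.1) says that
$$
tw_{zz}=W^{-1/2}\big(t^2W_x-2a_0(1-t^2W)\big).
$$
By (3.6) and induction, $W\in\mathcal C_j$ for all $j$.

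Now define $\eta=\int_0^zu^{-1}dz'$. For $z\le1$ we have $\partial_t\eta=2W^{-1/2}$ and $u=tW^{1/2}$. For $z\ge1$, the function $\eta-z$ is bounded with all its derivatives, and $\eta_z\ge1$. So a smooth function on $z>0$ belongs to $\mathcal E$ exactly when it lies in every $\mathcal C_j$ and it decays, with all its $(x,z)$-derivatives, at a common exponential rate on $z\ge1$. Consequently the inverse function $z=f(x,\eta)$ solves (2.3) and has the properties listed in (i).

Let $\tilde w=\tilde u^2$ come from another solution. Then $\tilde w-w$ is bounded, vanishes at $z=0$, and is annihilated by
$$
\partial_x-\tilde u\,\partial_z^2+2a_0-\frac{w_{zz}}{u+\tilde u}.
$$
By the maximum principle $\tilde w=w$. This proves (i).

**Step 5. Proof of (ii).** In the variables $(x,\eta)$,
$$
\mathcal M=u^{-1}D-\partial_\eta\,u^{-1}\partial_\eta+2a_0-u^{-2}u_{\eta\eta}.
$$
Expanding $\mathcal M(u^2q)$ and comparing with (2.5), we find
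$$
P'(f)\Big(u\int_0^\eta q\Big)=\mathcal M(u^2q).
$$
It therefore suffices to solve $\mathcal Mr=F$ with $r/w\in\mathcal E$.

Let $\kappa\le\sqrt\mu$ be a decay rate for $F$. Solve $\mathcal Mr=F$ on the rectangles of Step 1 with zero data. By (3.3), $|r|\le C\sigma$. By (T1) we may pass to a solution on $\Sigma$, with derivative bounds as in Step 1 at rate $\kappa$.

The induction of Step 3 applies to this $r$, since the required bounds on $F$ and $\lambda$ are now known. Letting $z_0\to0$ gives a solution on $z>0$ satisfying (3.5). Then $R=r/z$ lies in $\mathcal C_0$, and
$$
tr_{zz}=W^{-1/2}\big(t^2R_x+(a_0-\lambda)t^2R+a_0R/W-F\big),\qquad\lambda=\frac{W_x}{2W}.
$$
By (3.6), $R\in\mathcal C_j$ for all $j$. Hence $q=r/w\in\mathcal E$. ∎

## 4. The approximate solution

Let $d=1-|y|$ and $\eta=d/h$. We construct a function $\Psi$ that is odd in $y$, and describe it for $y\le0$.

Write $f=\eta+f_\infty(x)+b_0$, where $b_0=\int_\eta^\infty(1-u)\in\mathcal E$. Let $E_1$ be the bounded harmonic function on $S$ that is odd in $y$ and equals $f_\infty$ on $y=-1$. All its derivatives are bounded. Put $e_1=\partial_yE_1(\cdot,-1)$ and
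$$
T=\ell_{xy}(x,-1)\,\eta uu_\eta+\ell_y(x,-1)\,(vu_\eta-2u_{\eta\eta})\in\mathcal E .
$$
By (2.4), $\partial_\eta P'(f)(e_1f)\in\mathcal E$. Apply Proposition 2(ii) to
$$
F=\int_\eta^\infty\big[T+\partial_\eta P'(f)(e_1f)\big],
$$
and set $g=e_1f+u\int_0^\eta q$. This is our only corrector. It satisfies $g=g_\eta=0$ at $\eta=0$, and
$$
\partial_\eta P'(f)g=-T,\qquad g=e_1\eta+g_\infty(x)+b_1\quad\text{with }b_1\in\mathcal E. \tag{4.1}
$$

Define $E_2$ and $e_2$ from $g_\infty$ just as $E_1$ and $e_1$ were defined from $f_\infty$. Let $\chi$ be a smooth function equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,1]$. Put
$$
\Psi=y+hE_1+h^2E_2+h\chi(d)\,b(x,\eta),\qquad b=b_0+hb_1-h^2e_2\,\eta e^{-\eta}.
$$
Substitution gives $\Psi=-1$ and $\Psi_y=0$ on $y=-1$. From now on
$$
(U,V)=(\Psi_y,-\Psi_x),\qquad\omega=\Delta\Psi,
$$
and $D$ and $M$ refer to this field.

**Lemma 3.** *On $S$, with $u=u(x,\eta)$,*
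$$
|\mathcal N(\Psi)|\le Ch\,e^{-c\eta},\qquad U\ge c\min(\eta,1),\qquad d\,|MU|\le Ch, \tag{4.2}
$$
$$
U=u+O(h),\qquad h^2U_{yy}=u_{\eta\eta}+O(h),\qquad DU=u_{\eta\eta}+a_0(1-u^2)+O(h). \tag{4.3}
$$
*Moreover $U,V,\omega$, and likewise their $x$-derivatives, satisfy*
$$
\begin{gathered}
|U|+(d+h)(|\nabla U|+|\omega|)+hd\,|\nabla^2U|+d^2|\nabla\omega|\le C,\\
d\,|U_x|+|V|+d\,|\nabla V|+d^2|\omega|\le Ch.
\end{gathered}\tag{4.4}
$$

*Proof.* By symmetry we may take $y\le0$. The definition of $\Psi$ gives $V=hv+O(h^2(1+\eta))$ and
$$
|\partial_x^i\partial_y^j(U-u)|+|\partial_x^i\partial_y^jV|\le C_{ij}h\,(1+h^{-j}e^{-c\eta}),\qquad|\partial_x^i\partial_y^j\omega|\le C_{ij}h^{-1-j}e^{-c\eta}.
$$
The last bound uses the harmonicity of $E_1$ and $E_2$. These bounds and (2.3) imply (4.3) and (4.4). They also give
$$
MU=UU_{xy}+VU_{yy}+2aUU_y-h^2U_{yyy}=h^{-1}\partial_\eta P(f)+O(h+e^{-c\eta}),
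$$
so $d|MU|\le Ch$. Since $U-u$ vanishes on the wall, $|U-u|\le C\min(d,h)=Ch\min(\eta,1)$. This gives the lower bound on $U$.

It remains to estimate $\mathcal N(\Psi)$. For $d\ge\frac13$, the vorticity $\omega$ and its derivatives are $O(e^{-c/h})$, which suffices.

For $d\le\frac13$, write $\Psi=-1+h\Theta(x,\eta)$ and $\varpi=h\omega=b_{\eta\eta}+h^2b_{xx}$. Then
$$
h\,\mathcal N(\Psi)=\Theta_\eta\varpi_x-\Theta_x\varpi_\eta+(\ell_x\Theta_\eta-h\ell_y\Theta_x)\varpi-\varpi_{\eta\eta}-2h\ell_y\varpi_\eta+O(h^2e^{-c\eta}).
$$
Taylor's formula at the wall gives
$$
\begin{aligned}
\Theta&=f+hg+O(h^2(1+\eta)^2),&\varpi&=(f+hg)_{\eta\eta}+O(h^2e^{-c\eta}),\\
\ell_x&=2a_0+h\eta\,\ell_{xy}(x,-1)+O(h^2\eta^2),&\ell_y&=\ell_y(x,-1)+O(h\eta).
\end{aligned}
$$
The expansions of $\Theta$ and $\varpi$ may be differentiated in $x$ and $\eta$. Every term of $h\,\mathcal N(\Psi)$ contains an exponentially decaying factor, so
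$$
h\,\mathcal N(\Psi)=\partial_\eta P(f)+h\big(\partial_\eta P'(f)g+T\big)+O(h^2e^{-c\eta}).
$$
The first two terms vanish by (2.3) and (4.1). ∎

## 5. The linear estimate

Let $L=-\mathcal N'(\Psi)$, that is,
$$
L\Pi=h^2\big(\Delta+2\nabla\ell\cdot\nabla+|\nabla\ell|^2\big)\Delta\Pi-\mathcal B(\Psi,\Pi)-\mathcal B(\Pi,\Psi).
$$
Give $X=H^3\cap H^2_0(S)$ the norm
$$
\|\Pi\|_X=\|\Pi\|_{H^1}+h\|\Pi\|_{H^2}+h^3\|\Pi\|_{H^3}.
$$

**Proposition 4.** *The operator $L:X\to H^{-1}(S)$ is an isomorphism, and $\|\Pi\|_X\le C\|L\Pi\|_{-1}$.*

*Proof.* By (T2) and a cutoff in $x$, the smooth elements of $X$ with bounded support are dense. Let $\Pi$ be one of them. Since $U$ has a simple zero on the walls, $G=\Pi/U$ is smooth and vanishes there. Put
$$
p=G_x,\qquad q=G_y,\qquad[G]^2=\int\big(|\nabla G|^2+h^2U|\nabla^2G|^2\big).
$$
By (4.4) and Hardy's inequality,
$$
\|\Pi\|_{H^1}+h\|\Pi\|_{H^2}\le C[G],\qquad\|U_xG\|\le Ch[G],\qquad\|(U_xG)_y\|\le C[G]. \tag{5.1}
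$$
We write $\simeq$ for equality up to $O(h)[G]^2$.

By (2.4) and $\omega=U_y-V_x$,
$$
L\Pi=-\partial_yM\Pi+2U(a_y\Pi_y-a\Pi_{xx})-D\Pi_{xx}+h^2(2\Pi_{xxyy}+\Pi_{xxxx})+\ell_y\omega\Pi_x+\mathcal K\Pi,
$$
where
$$
\mathcal K\Pi=h^2(2\nabla\ell\cdot\nabla+|\nabla\ell|^2)\Delta\Pi-\ell_yV\Delta\Pi+(V_{xx}+2aV_x)\Pi_y-V_{xy}\Pi_x .
$$
We multiply the six terms of $L\Pi$ by $G$ and integrate.

**First term.** It gives $\int q\,M\Pi$, and we insert (2.5). By (4.2) and Hardy's inequality, $\int qG\,MU\simeq0$. Next, $\int qUDq=-\frac12\int(DU)q^2$, and
$$
-\int q\,(Uq_{yy}+3U_yq_y)=\int(Uq_y^2+U_{yy}q^2)+\int_{\partial S}|U_y|\,q^2 .
$$
Hence
$$
\int q\,M\Pi\ge\int h^2Uq_y^2+\int\big(\tfrac32DU+2aU^2-2h^2U_{yy}\big)q^2-Ch[G]^2 .
$$

**Second term.** Since $a$ is harmonic and $\Pi_x=Up+U_xG$,
$$
\int2\Pi(a_y\Pi_y-a\Pi_{xx})=\int\big(2a\Pi_x^2+\nabla a\cdot\nabla(\Pi^2)\big)=\int2a\Pi_x^2\simeq\int2aU^2p^2 .
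$$

**Third term.** We have $\int GU\Pi_{xxx}=\int\Pi\,\Pi_{xxx}=0$ and $\int V_xG\,\Pi_{xy}=-\int(V_xG)_x\Pi_y\simeq0$. So, using $V_y=-U_x$,
$$
-\int G\,D\Pi_{xx}\simeq\int Vp\,\Pi_{xy}\simeq\int Vp\,(Up)_y=\tfrac12\int(DU)\,p^2 .
$$

**Fourth term.** It gives $h^2\int(2G_{xy}\Pi_{xy}+G_{xx}\Pi_{xx})$. Expanding $\Pi=UG$ and integrating by parts, we find that this equals
$$
h^2\int\big(2Up_y^2+Up_x^2-U_{yy}p^2\big)-h^2\int\big(U_{xx}(p^2+q^2)+2q\,(U_{xy}G)_x+p\,(U_{xx}G)_x\big).
$$
The coefficients in the last integral are $O(1/h)$, so its contribution is $\simeq0$.

**Fifth term.** Since $d^2(|\omega|+|\omega_x|)\le Ch$, Hardy's inequality gives
$$
\int\ell_y\omega\,\Pi_xG=\int\big(\ell_y\omega U_x-\tfrac12(\ell_y\omega U)_x\big)G^2\simeq0 .
$$

**Sixth term.** Integrate by parts once in the terms containing $\nabla\Delta\Pi$ and $V\Delta\Pi$. Then (4.4), (5.1) and Hardy's inequality give $\int G\,\mathcal K\Pi\simeq0$.

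Now add the six contributions. By (4.3), the coefficients of $q^2$ and $p^2$ are, up to $O(h)$,
$$
\tfrac32a_0(1-u^2)+2au^2-\tfrac12u_{\eta\eta}\qquad\text{and}\qquad\tfrac12a_0(1-u^2)+2au^2-\tfrac12u_{\eta\eta}.
$$
Both are at least $\mu/2$, by Lemma 1 and Proposition 2. The terms with second derivatives of $G$ add up to $h^2\int U|\nabla^2G|^2$. Thus
$$
\int G\,L\Pi\ge c\,[G]^2. \tag{5.2}
$$
With (5.1), this gives $\|\Pi\|_{H^1}+h\|\Pi\|_{H^2}\le C\|L\Pi\|_{-1}$.

By (2.2) and $|\omega|\le C/h$,
$$
\|L\Pi-h^2\Delta^2\Pi\|_{-1}\le C\big(\|\Pi\|_{H^2}+h^{-1}\|\Pi\|_{H^1}\big). \tag{5.3}
$$
So (T2) yields $h^3\|\Pi\|_{H^3}\le C\|L\Pi\|_{-1}$. This proves the estimate.

For surjectivity, note that $\int G\Pi=\int UG^2\ge0$. Hence (5.2) also holds for $L+\Lambda$ with any $\Lambda\ge0$, and so $\|\Pi\|_X\le C(1+\Lambda)\|(L+\Lambda)\Pi\|_{-1}$. For large $\Lambda$, depending on $h$, (5.3) shows that $L+\Lambda$ is coercive on $H^2_0$. By Lax–Milgram and (T2), it then maps $X$ onto $H^{-1}$. The method of continuity gives the same for $\Lambda=0$. ∎

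We now pass to uniformly local norms. For $s\in\mathbb R$ and small $\gamma>0$, let $\rho_s(x)=1/\cosh(\gamma(x-s))$. Define Banach spaces $\mathcal X$ and $\mathcal Y$ by the translation-invariant norms
$$
\|\Pi\|_{\mathcal X}=\sup_s\|\rho_s\Pi\|_X,\qquad\|F\|_{\mathcal Y}=\sup_s\|\rho_sF\|_{-1}.
$$

**Corollary 5.** *For some $\gamma$ independent of $h$, the operator $L:\mathcal X\to\mathcal Y$ is invertible and $\|L^{-1}\|\le C$.*

*Proof.* The operator $\rho_sL\rho_s^{-1}$ is obtained from $L$ by replacing $\partial_x$, where it acts on $\Pi$, with $\partial_x+\gamma\tanh(\gamma(x-s))$. So $(\rho_sL\rho_s^{-1}-L)\Pi$ is a combination, with coefficients that are $O(\gamma)$ in $C^1$, of the terms
$$
h^2\nabla^j\Pi\ \ (j\le3),\qquad U\nabla^j\Pi,\ \ V\nabla^j\Pi\ \ (j\le2),\qquad\omega\Pi,\ \ \omega_y\Pi .
$$
Each of these has $H^{-1}$ norm at most $C\|\Pi\|_X$. Indeed, by (4.4) and (T3), multiplication by $U$ or $V$ is uniformly bounded on $H^1_0$, hence on $H^{-1}$. Also $\|d\omega\Pi\|+\|d\omega_y\Pi\|\le C\|\Pi/d\|$.

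For small fixed $\gamma$, a Neumann series shows that $L:\rho_s^{-1}X\to\rho_s^{-1}H^{-1}$ is bijective, with
$$
\|\rho_s\Pi\|_X\le C\|\rho_sL\Pi\|_{-1}.
$$
As sets, these two spaces do not depend on $s$, so neither does the inverse. Take the supremum over $s$. ∎

## 6. Proof of part (a)

The function $\phi=\Psi+\Pi$ with $\Pi\in\mathcal X$ solves (2.1) if and only if
$$
\Pi=L^{-1}\big(\mathcal N(\Psi)+\mathcal B(\Pi,\Pi)\big). \tag{6.1}
$$
By (T3) and (4.2),
$$
\|\mathcal N(\Psi)\|_{\mathcal Y}\le C\sup_s\|\rho_s\,h^2\eta e^{-c\eta}\|\le Ch^{5/2}.
$$
The embedding $H^{9/8}(S)\subset L^\infty(S)$ and interpolation give
$$
\|\nabla\Pi\|_{L^\infty}\le C\sup_s\|\rho_s\Pi\|_{H^2}^{7/8}\|\rho_s\Pi\|_{H^3}^{1/8}\le Ch^{-5/4}\|\Pi\|_{\mathcal X}. \tag{6.2}
$$
Hence, by (2.2),
$$
\|\mathcal B(\Pi,\tilde\Pi)\|_{\mathcal Y}\le C\|\nabla\Pi\|_{L^\infty}\sup_s\|\rho_s\Delta\tilde\Pi\|\le Ch^{-9/4}\|\Pi\|_{\mathcal X}\|\tilde\Pi\|_{\mathcal X}.
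$$

For a large constant $C_0$ and small $h$, the right side of (6.1) therefore maps the ball
$$
\|\Pi\|_{\mathcal X}\le C_0h^{5/2} \tag{6.3}
$$
into itself, with Lipschitz constant $O(h^{1/4})$. So (6.1) has exactly one solution in this ball. Elliptic regularity, starting from $\phi\in H^3_{\rm loc}(\bar S)$, shows that $\phi$ is smooth on $\bar S$.

By (6.2), $|\nabla\Pi|\le Ch^{5/4}$. With Lemma 3, this gives
$$
\phi_y=u(x,d/h)+O(h),\qquad\phi_x=O(h).
$$
The layer of the farther wall contributes $u(x,(2-d)/h)-1=O(e^{-c/h})$. Since $\Phi=\frac Q2\phi$ and $Qh=\sqrt{2\varepsilon Q}$, part (a) follows. The assertion about (1.2) is Proposition 2(i). ∎

## 7. Proof of part (b)

Fix $h$. Let $x_n\to+\infty$ and $\theta=\alpha$, or let $x_n\to-\infty$ and $\theta=\beta$. Translate $\nabla\ell$, $\Pi$ and all the functions of Sections 3 and 4 by $x_n$.

All our bounds are uniform in $x$. Along a subsequence, the translates of $\nabla\ell$ and of the profiles therefore converge locally with all derivatives. Those of $\Pi$ converge weakly in $H^3_{\rm loc}(\bar S)$, hence in $C^1_{\rm loc}(\bar S)$. We denote the limits by the same letters. They satisfy the same equations and bounds, now with $\nabla\ell=(2\theta,0)$.

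**The limit is independent of $x$.** Since $a_0$ is now constant, $\mathcal Mw_x=0$, and (3.3) gives $w_x=0$. So $f$, $E_1$, $T$ and the source $F$ of Section 4 do not depend on $x$. The solution $r=u^2q$ of $\mathcal Mr=F$ then satisfies $\mathcal Mr_x=0$, and $r_x=0$ by (3.5) and (3.3). Hence $g$, $E_2$ and $\Psi$ do not depend on $x$.

Sections 5 and 6 use only bounds that pass to the limit, so they apply to the limit problem with the same constants. Every translate of $\Pi$ solves (6.1) and lies in the ball (6.3). By uniqueness, $\Pi$ does not depend on $x$ either.

Thus $\phi_x=0$. By (2.1), the function $\bar u=\phi_y$ solves
$$
2\theta\bar u\bar u'=h^2(\bar u'''+4\theta^2\bar u'),\qquad\bar u(\pm1)=0,\qquad\int_{-1}^1\bar u=2. \tag{7.1}
$$
The substitution $\theta A(\theta y)=-\frac Q2\bar u(y)$ turns (7.1) into (1.3).

**The limit is positive.** By (6.3) and one-dimensional interpolation,
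$$
|\Pi''|\le C\|\Pi\|_{H^2(-1,1)}^{1/2}\|\Pi\|_{H^3(-1,1)}^{1/2}\le Ch^{1/2}.
$$
So $|\Pi'|\le Ch^{1/2}d$, and (4.2) gives $\bar u\ge c\min(\eta,1)$.

**It is the only nonnegative solution of (7.1).** Let $\tilde u\ge0$ be another one, and put $\varphi=\bar u-\tilde u$. Integrating (7.1) once gives
$$
-h^2\varphi''+\theta(\bar u+\tilde u)\varphi-4h^2\theta^2\varphi=\text{const}.
$$
Multiply by $\varphi$ and integrate. The constant drops out because $\int\varphi=0$. By Hardy's inequality,
$$
4h^2\theta^2\int\varphi^2\ge\int\big(h^2\varphi'^2+\theta\bar u\varphi^2\big)\ge c\int\big(\eta^{-2}+\min(\eta,1)\big)\varphi^2\ge c\int\varphi^2 .
$$
For small $h$ this forces $\varphi=0$.

So (1.3) has exactly one non-positive solution, and the limit $\bar u$ does not depend on the sequence $x_n$. Therefore the original solution satisfies $(\phi_y,\phi_x)\to(\bar u,0)$ at the corresponding end, uniformly in $y$. Since $\xi=-x$ and $\Phi=\frac Q2\phi$, this is part (b). ∎
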